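# Optimal Characterization of Random Variables and Vectors by Finitely Many Complex Moments

Claude

*Autonomous unpublished manuscript*

## Abstract

Moments of complex order give integral representations of the characteristic function of heavy-tailed random vectors, but any computation uses only finitely many of them. We determine the accuracy that $N$ complex moments can guarantee for vectors in $\mathbb R^d$ with a bounded absolute moment of order $a>0$. No density is assumed, and the orders may be placed anywhere in $\mathbb C^d$. For $a>d/2$, the smallest worst-case error for the characteristic function has exact order $N^{-a/d}(\log N)^{a/d-1/2}$. For $a<d/2$ we attain $(\log\log N/N)^{a/d}$. This is the exact order for the law in smooth metrics, and is within a power of $\log\log N$ of the optimum for the characteristic function. The optimal orders are built from random sums and character sums. The equispaced orders in common use are shown to be suboptimal for every $a$ and $d$.

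## 1. Introduction

A random variable with power-law tails has few integer moments, or none, so the Taylor series of its characteristic function (CF) is unavailable. Fractional moments of small order remain finite, and it is natural to describe the distribution through them.

Cottone and Di Paola [2] did this by applying the Mellin transform to the CF. Cottone, Di Paola and Metzler [1] extended the method to random vectors, and Di Paola and Pinnola [3] developed it through Riesz integrals. In one dimension the representation is

$$
\varphi(u)=\frac1{2\pi \mathrm i}\int_{\rho-\mathrm i\infty}^{\rho+\mathrm i\infty}\Gamma(\gamma)\,\langle(-\mathrm iX)^{-\gamma}\rangle\,u^{-\gamma}\,\mathrm d\gamma ,\qquad u>0. \tag{1}
$$

In [1] the integral and its multivariate version are replaced by finite sums over equispaced orders. The truncation is supported by examples and by the decay of the gamma function, but no error bound is given. That decay is not sufficient in general. For $x>0$ and $\gamma=\rho+\mathrm i\eta$, Stirling's formula gives $|\Gamma(\gamma)(-\mathrm ix)^{-\gamma}|\sim\sqrt{2\pi}\,|\eta|^{\rho-1/2}x^{-\rho}$ as $\eta\to-\infty$, so the exponential factor is cancelled.

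The choice of fractional orders has also been studied in maximum entropy reconstruction [4, 5]. In approximation theory, the Müntz–Jackson theorems give rates of approximation by powers, including complex powers, on a bounded interval [6–8].

A further line of work bounds the distance between laws with equal moments. Kong and Valiant [9] obtained the sharp Wasserstein rate $1/N$ on an interval. Trigonometric and multivariate Chebyshev moments are treated in [10, 11], again on compact sets. Sharp rates for Gaussian mixtures from integer moments appear in [12]. We know of no sharp result for complex moments of laws with power-law tails.

In this paper we give a finite representation, with an error bound, for every random vector that has a finite absolute moment of some positive order. We then prove lower bounds for all choices of orders and all reconstruction methods. The tails limit the rate, and its logarithmic factor changes at $a=d/2$.

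Several tools are borrowed. Our orders form unions of shifted lattices, as in multicoset sampling [13]. Choosing the shifts is a weighted version of Turán's power sum problem. For it we adapt the random construction of Erdős and Rényi [14] and the character sum constructions of Montgomery and Andersson (see [15]). The lower bounds use the rank of perturbed identity matrices, as in [16], and a packing argument of the kind used for Gelfand widths [17].

## 2. Probabilistic Characterization by Finitely Many Moments

Let $X$ be a random vector in $\mathbb R^d$, let $\langle\cdot\rangle$ denote expectation, and put $\varphi(u)=\langle e^{\mathrm iu\cdot X}\rangle$. We write $|x|=\max_j|x_j|$ and $\mathbf 1=(1,\dots,1)$. For $\gamma\in\mathbb C^d$ and $\sigma\in\{-1,1\}^d$ set

$$
\Pi_{\gamma,\sigma}(x)=\prod_{j=1}^d(\sigma_j\mathrm ix_j)^{\gamma_j},
$$

with principal branches. A factor with $\gamma_j=0$ equals 1, and a factor with $\operatorname{Re}\gamma_j>0$ vanishes at $x_j=0$. The numbers $\langle\Pi_{\gamma,\sigma}(X)\rangle$ are the joint complex moments of [1].

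A *design* is a finite set $\Lambda\subset\mathbb C^d$ of orders. Two laws are *$\Lambda$-equivalent* if their moments exist and agree for all $\gamma\in\Lambda$ and all $\sigma$.

Fix $a>0$ and an integer $s\ge1$. Let $\mathcal P_a$ be the set of laws with $\langle|X|^a\rangle\le1$, and put $w(x)=\max(1,|x|)^a$. Let $\mathcal F_s$ consist of the complex $C^s$ functions whose partial derivatives of orders $0,\dots,s$ are bounded by 1. Define

$$
\operatorname{dist}_s(\mu,\nu)=\sup_{f\in\mathcal F_s}\Big|\int f\,\mathrm d\mu-\int f\,\mathrm d\nu\Big| .
$$

For $s=1$ this is equivalent to the bounded Lipschitz distance. The optimal errors are

$$
E_N^{(s)}=\inf_{\#\Lambda\le N}\ \sup_{\mu,\nu}\ \operatorname{dist}_s(\mu,\nu),\qquad
E_N(u)=\inf_{\#\Lambda\le N}\ \sup_{\mu,\nu}\ |\varphi_\mu(u)-\varphi_\nu(u)|,
$$

where the suprema run over $\Lambda$-equivalent pairs in $\mathcal P_a$. Every reconstruction from $N$ orders, linear or not, has worst-case error at least half of the corresponding quantity.

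For $N\ge16$ put

$$
\varepsilon_N=\begin{cases}
(\log\log N/N)^{a/d}, & a<s,\ a<d/2,\\
N^{-a/d}(\log N)^{a/d-1/2}, & d/2<a<s,\\
(\log N/N)^{a/d}, & a=s,\\
N^{-s/d}, & a>s.
\end{cases} \tag{2}
$$

In the remaining case $a=d/2<s$, put $\varepsilon_N=N^{-1/2}(\log N)^\tau$ with any fixed $\tau>0$. Positive constants $c,C$ may depend on $a,d,s,\tau$, and in Theorems 2 and 3 on $u$. They never depend on $N$ or on the design.

**Theorem 1 (representation).** *For each $N\ge16$ there are a design $\Lambda_N$ with at most $N$ orders and linear functionals $c_{\gamma,\sigma}$ such that*

$$
\Big|f(x)-\sum_{\gamma\in\Lambda_N}\sum_\sigma c_{\gamma,\sigma}(f)\,\Pi_{\gamma,\sigma}(x)\Big|\le C\varepsilon_N\,w(x)
\qquad(f\in\mathcal F_s,\ x\in\mathbb R^d). \tag{3}
$$

*The orders satisfy $\sum_j\operatorname{Re}\gamma_j<a$, and each $\gamma_j$ is zero or has positive real part.*

Apply (3) to $e^{\mathrm iu\cdot x}/\max(1,|u|)^s$ and take expectations. For every random vector with $\langle|X|^a\rangle<\infty$ and every $u\in\mathbb R^d$ we obtain

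$$
\Big|\varphi(u)-\sum_{\gamma\in\Lambda_N}\sum_\sigma c_{\gamma,\sigma}(u)\,\langle\Pi_{\gamma,\sigma}(X)\rangle\Big|\le C\max(1,|u|)^s\,\varepsilon_N\,\langle w(X)\rangle , \tag{4}
$$

where $c_{\gamma,\sigma}(u)=c_{\gamma,\sigma}(e^{\mathrm iu\cdot x})$. This finite counterpart of (1) allows atoms, singular parts and mass on the coordinate hyperplanes.

**Theorem 2 (optimality).**

*(i) Unless $a=d/2<s$, we have $c\,\varepsilon_N\le E_N^{(s)}\le C\varepsilon_N$. If $a=d/2<s$, the upper bound still holds and $E_N^{(s)}\ge c(\log\log N/N)^{1/2}$.*

*(ii) Suppose that no coordinate of $u$ is zero. If $a>d/2$, then*

$$
E_N(u)\asymp N^{-a/d}(\log N)^{a/d-1/2}.
$$

*If $a\le d/2$, then $cN^{-a/d}\le E_N(u)\le C\varepsilon_N$, where $\varepsilon_N$ is taken with any $s>a$.*

The upper bounds follow from (3) and (4), choosing $s>a$ for the CF. The lower bounds allow orders of any real part, chosen with knowledge of $u$. For the bounded Lipschitz distance in dimension $d\ge2$, part (i) gives the exact order for every $a>0$.

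## 3. Representation of Random Variables and Vectors

In logarithmic coordinates, complex powers are exponentials. Restricting their frequencies to a lattice creates translated copies of the function being approximated. The weight $w$ suppresses most copies, but not those in a long tube around the diagonal. We first construct a sparse set of frequencies that suppresses these as well.

### 3.1 Sparse exponential sums

For $L\ge2$ introduce the norm

$$
\|y\|=\max\{|y_1|/L,\ |y_2-y_1|,\dots,|y_d-y_1|\}\le2|y| .
$$

Let $\beta>0$, $\beta\ne1$, and let $M\ge\max(3,d/\beta)$ be an integer. Put

$$
\lambda_\beta=L^{1-\beta}\quad(\beta<1),\qquad \lambda_\beta=\log L\quad(\beta>1).
$$

In Lemmas 1 and 2 the constants depend only on $d,\beta,M$.

**Lemma 1.** *For $0<\delta<1$ there is a sum $S(n)=\sum_{\theta\in\Theta}b_\theta e^{2\pi\mathrm i\theta\cdot n}$ on $\mathbb Z^d$ such that*

$$
\#\Theta\le C\lambda_\beta\delta^{-2\beta},\qquad S(0)=1,\qquad |S(n)|\le C\delta(1+\|n\|)^M\quad(n\ne0).
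$$

*Proof.* For $Q\ge1$ let $\mathcal B_Q=\{n\in\mathbb Z^d:\|n\|\le Q\}$. In the coordinates $n_1,n_2-n_1,\dots,n_d-n_1$ this is a box with at most $3^dLQ^d$ points. Any function on the box extends periodically to an exponential sum with at most that many terms.

Take $Q=\delta^{-1/M}$. The sums below are bounded by 2, so the required inequality is automatic outside $\mathcal B_Q$.

*Case 1: $\beta>1$, or $\beta<1$ and $\delta^{-2}\le L^{2/3}$.* Average $m$ characters with independent uniform $\theta\in[0,1]^d$. For $n\ne0$, Hoeffding's inequality gives $\Pr(|S(n)|>\delta)\le4e^{-m\delta^2/4}$. By the union bound, some choice with $m\le C\delta^{-2}\log(L/\delta)$ satisfies $|S|\le\delta$ on $\mathcal B_Q\setminus\{0\}$. In both parameter ranges, $m\le C\lambda_\beta\delta^{-2\beta}$.

*Case 2: $\beta<1$ and $L^{2/3}<\delta^{-2}\le L^2$.* Put $m=\min(\delta^{-2},L)$ and choose a prime $p$ with $(d+1)m<p\le2(d+1)m$. Since $Q\le L^{1/3}$, we have $Q<p$ and $LQ<p(p-1)$. Let $\chi$ generate the multiplicative characters modulo $p$, and set

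$$
S_0(n)=\frac1{p-1}\sum_{t=1}^{p-1}\chi(t)^{n_1}\exp\Big(\frac{2\pi\mathrm i}p\Big(n_1t+\sum_{j=2}^d(n_j-n_1)t^j\Big)\Big).
$$

Weil's bound [18] states that $|\sum_{t=1}^{p-1}\chi'(t)e^{2\pi\mathrm iP(t)/p}|\le d\sqrt p$ for every multiplicative character $\chi'$ and every nonconstant polynomial $P$ over $\mathbb F_p$ of degree at most $d<p$.

Let $n\in\mathcal B_Q\setminus\{0\}$. If the polynomial in $S_0(n)$ vanishes modulo $p$, then all $n_j$ are equal and $p\mid n_1$. As $0<|n_1|<p(p-1)$, the character $\chi^{n_1}$ is then nontrivial, and $S_0(n)=0$. Otherwise Weil's bound applies. Hence $|S_0|\le Cm^{-1/2}$ on $\mathcal B_Q\setminus\{0\}$.

If $\delta^{-2}\le L$, take $S=S_0$. It has at most $C\delta^{-2}\le C\lambda_\beta\delta^{-2\beta}$ terms.

If $\delta^{-2}>L$, put $Q_1=(L\delta^2)^{-1/(2M)}\in[1,Q]$. Let $S_1$ be the periodic extension of the function on $\mathcal B_{Q_1}$ that is zero at the origin and equals $S_0$ elsewhere. Then $S=S_0-S_1$ equals 1 at the origin and vanishes on the rest of $\mathcal B_{Q_1}$. On $\mathcal B_Q\setminus\mathcal B_{Q_1}$ it is bounded by $CL^{-1/2}=C\delta Q_1^M$. The number of terms is at most $CLQ_1^d\le CL(L\delta^2)^{-\beta}$.

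*Case 3: $\beta<1$ and $\delta^{-2}>L^2$.* Extend periodically the indicator of the origin in $\mathcal B_Q$. The number of terms is at most $CL\delta^{-d/M}\le CL(L\delta^2)^{-\beta}$, because $L\delta^2\le\delta$. ∎

### 3.2 Approximation of localized functions

Fix a Schwartz function $\Phi$ whose Fourier transform is supported in $[-1,1]^d$ and equals 1 near the origin.

**Lemma 2.** *Let $B_1,\dots,B_d\ge1$ and $\delta>0$. There is a set $\Xi\subset\mathbb R^d$ with*

$$
\#\Xi\le C\lambda_\beta\delta^{-2\beta}B_1\cdots B_d
$$

*and the following property. Suppose that $G$ is smooth and supported in $[-1,1]^d$, and that $|\partial^\alpha G|\le B^\alpha=\prod_jB_j^{\alpha_j}$ for all derivatives of order at most $M+1$. Then some combination $g$ of the functions $e^{\mathrm i\xi\cdot y}$, $\xi\in\Xi$, depending linearly on $G$, satisfies*

$$
|G(y)-g(y)|\le C\delta(1+\|y\|)^M\qquad(y\in\mathbb R^d).
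$$

*Proof.* Let $\Phi_t(y)=2^{td}B_1\cdots B_d\,\Phi(2^tB_1y_1,\dots,2^tB_dy_d)$. Write $G=\sum_{t\ge0}G_t$, where $G_0=G*\Phi_0$ and $G_t=G*(\Phi_t-\Phi_{t-1})$ for $t\ge1$. The spectrum of $G_t$ lies in the box $|\xi_j|\le2^tB_j$.

All moments of $\Phi_t-\Phi_{t-1}$ vanish. Taylor's formula, the support of $G$ and the rapid decay of $\Phi$ therefore give

$$
|G_t(y)|\le C2^{-t(M+1)}(1+|y|)^{-M-d-1}. \tag{5}
$$

Put $\delta_t=2^{tM}\delta$. If $\delta_t\ge1$, take $g_t=0$. The error is then at most $C2^{-t}\delta$.

If $\delta_t<1$, take the sum $S_t$ of Lemma 1 for $\delta_t$, with frequency set $\Theta_t$, and put

$$
g_t(y)=\sum_{n\in\mathbb Z^d}S_t(n)\,G_t(y-n).
$$

By Poisson summation, $g_t$ is an exponential sum. Its frequencies are the points of $2\pi(\Theta_t+\mathbb Z^d)$ in the box $|\xi_j|\le2^tB_j$. The term $n=0$ equals $G_t$. Using (5) and $1+\|n\|\le(1+\|y\|)(1+2|y-n|)$ for the other terms, we get

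$$
|G_t(y)-g_t(y)|\le C2^{-t}\delta(1+\|y\|)^M .
$$

Take $g=\sum_tg_t$. The number of frequencies is at most $C\lambda_\beta\delta^{-2\beta}B_1\cdots B_d\sum_t2^{t(d-2\beta M)}$, and the series converges. ∎

For $\delta\ge1$ the construction gives $\Xi=\emptyset$.

### 3.3 Construction of the orders

Put $b=\min(a,s)$. For small $\epsilon>0$ we shall obtain an error $C\epsilon w$ with at most $C\epsilon^{-d/b}\ell$ orders. With $L=\log(1/\epsilon)$, the factor $\ell$ equals

$$
\log L,\qquad L^{1-d/(2a)},\qquad L,\qquad 1 \tag{6}
$$

in the four cases of (2), and $\ell=L^\tau$ if $a=d/2<s$. We may assume $\tau<1$. Solving for $\epsilon$ then proves Theorem 1 for large $N$. Bounded values of $N$ are covered by increasing $C$.

**Reduction to an orthant.** Convolve $f\in\mathcal F_s$ with the kernels $e^{ld}\Phi(e^lx)$ and take successive differences. Taylor's formula gives the usual Littlewood–Paley expansion

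$$
f(x)=\sum_{l\ge0}e^{-ls}h_l(e^lx),\qquad |\partial^\alpha h_l|\le C_\alpha\quad\text{for all }\alpha,l .
$$

Let $P_j$ be the operation of setting $x_j=0$. Expanding $\prod_j\big((I-P_j)+P_j\big)$ splits each $h_l$ into $2^d$ functions with bounded derivatives. Each depends on a subset of the variables and vanishes when one of those variables is zero. The constant terms are reproduced by the order $\gamma=0$.

For $\gamma_j\notin\mathbb Z$, the one-sided powers $(x_j)_+^{\gamma_j}$ and $(-x_j)_+^{\gamma_j}$ are linear combinations of $(\pm\mathrm ix_j)^{\gamma_j}$. Indeed, the determinant of the system relating them is $\pm2\mathrm i\sin\pi\gamma_j$. If all real parts are positive and not integers, we can therefore treat each subset of variables and each orthant separately.

Proper subsets give the same problem in a lower dimension. By (6), their cost is at most $C\epsilon^{-(d-1)/b}\log(1/\epsilon)$, which is negligible. So we assume that every $h_l$ vanishes on the coordinate hyperplanes, and we approximate $f$ on $(0,\infty)^d$ by powers $x^\gamma=\prod_jx_j^{\gamma_j}$.

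**Localization.** Write $x=e^y$ coordinatewise, and $W(y)=w(e^y)$. Fix a smooth $\psi$ supported in $[-1,1]^d$ with $\sum_{k\in\mathbb Z^d}\psi(y-k)=1$. Then $f(e^y)=\sum_{l,k}F_{l,k}(y)$, where

$$
F_{l,k}(y)=e^{-ls}\psi(y-y^0)\,h_l(e^{y+l\mathbf 1}),\qquad y^0=k-l\mathbf 1 .
$$

With each $k$ associate

$$
r=\max(0,k_1,\dots,k_d),\quad z=\sum_j(r-k_j),\quad q=\sum_j\max(-k_j,0),\quad B_j=e^{\max(k_j,0)} .
$$

Then $0\le q\le z$ and $B_1\cdots B_d=e^{dr-(z-q)}$. Moreover,

$$
|\partial^\alpha F_{l,k}|\le C_\alpha e^{-ls-q}B^\alpha . \tag{7}
$$

To see this, note that the chain rule produces terms $v^{\alpha'}\partial^{\alpha'}h_l(v)$ with $\alpha'\le\alpha$ and $v_j\asymp e^{k_j}$. A coordinate with $k_j\ge0$ contributes at most $CB_j^{\alpha_j}$. A coordinate with $k_j<0$ and $\alpha'_j\ge1$ contributes $Ce^{k_j}$. If $k_j<0$ and $\alpha'_j=0$, then $\partial^{\alpha'}h_l$ vanishes on $v_j=0$. Integrating a mixed derivative in all such coordinates gives the factor $Ce^{k_j}$ for each of them.

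**Parameters.** Fix $0<\beta_1<d/(2b)<\beta_2$, both different from 1, and an integer $M\ge\max(3,d/\beta_1)$.

If $a\le s$, take $L=\log(1/\epsilon)$. If $a>s$, take instead a constant $L\ge2$ with $a(1-1/L)>s$. In both cases write $a'=a(1-1/L)$. Let $\kappa>0$ be a small constant with $\kappa<1$ and $d\kappa\le b/2$, to be fixed below.

The real part $\rho$ of the orders used for $F_{l,k}$ is chosen as follows.

- If $l\ge r$, take $\rho=\kappa\mathbf 1$.
- If $l<r$, choose $j_*$ with $k_{j_*}=r$. Take $\rho_{j_*}=a'-(d-1)\kappa$ and $\rho_j=\kappa$ for $j\ne j_*$.

A slight increase of $L$ ensures that no $\rho_j$ is an integer. We always have $\rho_j\ge\kappa$ and $\sum_j\rho_j\le a'$. With $t=\max_jy_j$, it follows that

$$
\rho\cdot y-a\max(t,0)\le-\kappa\Big(\frac{|t|}L+\sum_j(t-y_j)\Big)\le-\kappa\|y\| .
$$

Consequently,

$$
e^{\rho\cdot y}(1+\|y\|)^M\le CW(y). \tag{8}
$$

Finally, let $r_0\ge0$ be a real parameter with $e^{br_0}\le1/\epsilon$. Put $l_*=0$ if $a<s$ and $l_*=r$ if $a\ge s$, and define

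$$
D=z+|l-l_*|+|r-r_0| .
$$

The vector $k$ is determined by $r$ and the nonnegative integers $r-k_j$. Hence, for every $c>0$, the sum $\sum_{l,k}e^{-cD}$ is bounded independently of $r_0$.

**Error on one piece.** Apply Lemma 2 to $e^{-\rho\cdot v}F_{l,k}(y^0+v)$, normalized by (7). By (8), we obtain a combination $g_{l,k}$ of exponentials $e^{(\rho+\mathrm i\xi)\cdot y}$ with

$$
|F_{l,k}-g_{l,k}|\le C\delta\,e^{-ls-q-\rho\cdot y^0}(1+\|y^0\|)^M\,W . \tag{9}
$$

Here $\|y^0\|\le z+|r-l|/L$, and

$$
-\rho\cdot y^0=\kappa z+\begin{cases}-a'(r-l),&l<r,\\ d\kappa(l-r),&l\ge r.\end{cases}
$$

If $a<s$, this gives

$$
-ls-\rho\cdot y^0\le-ar-(s-a)l+\kappa z+ar/L .
$$

If $a>s$, it gives

$$
-ls-\rho\cdot y^0\le-sr-\min(a'-s,\,s/2)\,|l-r|+\kappa z .
$$

When $a\le s$ and $\epsilon$ is small, $ar/L\le1+\kappa|r-r_0|$. In all cases $(1+\|y^0\|)^M\le Ce^{\kappa D}$. For $a\ne s$, the bound (9) therefore becomes

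$$
|F_{l,k}-g_{l,k}|\le C\delta AW,\qquad A=\exp\big(-br-c_0|l-l_*|-q+2\kappa D\big), \tag{10}
$$

where $c_0>0$ does not depend on $\kappa$.

**Summation for $a\ne s$.** Choose $\delta=\epsilon e^{-\kappa D}/A$. The sum of all errors is then at most $C\epsilon W$. The piece $(l,k)$ uses at most

$$
C\lambda_\beta\epsilon^{-2\beta}\exp\big((d-2b\beta)r-(z-q)-2\beta q-2\beta c_0|l-l_*|+6\beta\kappa D\big) \tag{11}
$$

orders. Use $\beta=\beta_1$ if $r\le r_0$ and $\beta=\beta_2$ if $r>r_0$. Then

$$
(d-2b\beta)r=(d-2b\beta)r_0-|d-2b\beta|\,|r-r_0| .
$$

The exponent in (11) is thus at most $(d-2b\beta)r_0-(c_1-6\beta_2\kappa)D$, where $c_1>0$ does not depend on $\kappa$. Fix $\kappa\le c_1/(14\beta_2)$. The total number of orders is at most

$$
Ce^{dr_0}\sum_{i=1}^2\lambda_{\beta_i}\big(\epsilon e^{br_0}\big)^{-2\beta_i}. \tag{12}
$$

In particular, only finitely many $g_{l,k}$ are nonzero. The following choices turn (12) into the counts claimed.

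- If $a<\min(s,d/2)$, take $\beta_1>1$ and $e^{ar_0}=1/\epsilon$. The count is $C\epsilon^{-d/a}\log L$.
- If $d/2<a<s$, take $\beta_2<1$ and $e^{ar_0}=\epsilon^{-1}L^{-1/2}$. Both summands in (12) equal $L$, and the count is $C\epsilon^{-d/a}L^{1-d/(2a)}$.
- If $a=d/2<s$, take $\beta_1=1-\tau$ and $e^{ar_0}=1/\epsilon$. The count is $C\epsilon^{-2}L^\tau$.
- If $a>s$, take $e^{sr_0}=1/\epsilon$. Since $L$ is constant, the count is $C\epsilon^{-d/s}$.

**The case $a=s$.** Take $e^{ar_0}=1/\epsilon$. The pieces with $l\ge r$ still satisfy (10), with $c_0=s/2$, and $\lambda_\beta\le L$.

The pieces with $l<r$ and a given $k$ share the same $\rho$, so we treat them together. Relabel the coordinates so that $j_*=1$, and put $G=e^{-\rho\cdot y}\sum_{l<r}F_{l,k}$. At most three summands are nonzero at any point. By (7),

$$
|\partial^\alpha G|\le C_\alpha e^{-ar+ar/L-q+\kappa z}B^\alpha .
$$

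The support of $G$ lies in $\|y\|\le H$, where $H=2+z+r/L$.

Substitute $y_1=LHv_1$ and $y_j=y_1+Hv_j$ for $j\ge2$, so that $\|y\|=H|v|$. In the variable $v$, the derivative scales are $dLHB_1,HB_2,\dots,HB_d$. Apply Lemma 2 in this variable with its parameter $L$ equal to 2, and then use (8). This gives (10) with $l=l_*$, at a cost of $CLH^d\delta^{-2\beta}B_1\cdots B_d$ orders.

Since $H^d\le Ce^{\beta\kappa D}$, the count (11) holds with $L$ in place of $\lambda_\beta$ and 7 in place of 6. The same summation gives $CL\epsilon^{-d/a}$ orders.

In every case the orders are independent of $f$ and the coefficients are linear in $f$. This proves Theorem 1. ∎

## 4. Optimality of the Representation

Fix any design $\Lambda$ with at most $N$ orders. Let $V$ be the span on $(0,\infty)^d$ of the functions $1$, $x^\gamma$ and $x^{\bar\gamma}$, $\gamma\in\Lambda$. Then $\dim V\le2N+1$, and $V$ is invariant under coordinatewise dilations. Since the optimal errors decrease with $N$, it suffices to prove the lower bounds for large $N$.

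**Lemma 3.** *Let $f$ be bounded and continuous. Suppose that $|\int f\,\mathrm d\mu-\int f\,\mathrm d\nu|\le\epsilon$ for all $\Lambda$-equivalent $\mu,\nu\in\mathcal P_a$. Then some $g\in V$ satisfies $|f-g|\le4\epsilon w$ on $(0,\infty)^d$.*

*Proof.* Let $\omega$ be a finitely supported real measure on $(0,\infty)^d$ that annihilates $V$ and has $\int w\,\mathrm d|\omega|\le1$. Its positive and negative parts $\omega_\pm$ have equal mass. Complete $\omega_+/2$ and $\omega_-/2$ to probability laws by adding the same atom at a point of the orthant with $|x|^a=1/2$.

Both laws lie in $\mathcal P_a$. They are $\Lambda$-equivalent, because on the orthant $\Pi_{\gamma,\sigma}$ is a constant multiple of $x^\gamma$. Hence $|\int f\,\mathrm d\omega|\le2\epsilon$.

The space $V$ is closed under conjugation. Splitting into real and imaginary parts therefore gives $|\int f\,\mathrm d\omega|\le4\epsilon\int w\,\mathrm d|\omega|$ for every finitely supported complex $\omega$ annihilating $V$.

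By the Hahn–Banach theorem, this functional extends with the same bound to all finitely supported measures. The extension is integration against a function $h$ with $|h|\le4\epsilon w$. Every finitely supported measure annihilating $V$ annihilates $f-h$. Since $V$ is finite-dimensional, $f-h\in V$. ∎

### 4.1 The characteristic function

Let $\epsilon$ be the worst-case error of $\Lambda$ for $\varphi(u)$. Reflections of the coordinates preserve $\mathcal P_a$ and $\Lambda$-equivalence. Dilations preserve $V$ and change $w$ by bounded factors. By Lemma 3, there is therefore $g\in V$ with

$$
|g(x)-e^{\mathrm i\mathbf 1\cdot x}|\le C\epsilon\,w(x)\qquad(x\in(0,\infty)^d). \tag{13}
$$

Choose a smooth $\phi$ supported in $[1,14]^d$ with $\sum_{n\in\mathbb Z^d}\phi(x+2\pi n)=(2\pi)^{-d}$. Then $\int\phi(x)e^{\mathrm i\xi\cdot x}\mathrm dx$ equals 1 for $\xi=0$ and vanishes for all other $\xi\in\mathbb Z^d$.

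Let $R$ be a large integer, let $I=\mathbb Z^d\cap[R,2R]^d$, and let $K\ge1$ be an integer with $4^K\le R$. For $\zeta,\xi\in I$ and $0\le k,l<K$ define the matrix

$$
\mathsf H_{(k,\zeta),(l,\xi)}=4^{a(k-l)}\int g\big(4^{l-k}\zeta_1x_1,\dots,4^{l-k}\zeta_dx_d\big)\,e^{-\mathrm i\xi\cdot x}\phi(x)\,\mathrm dx .
$$

Row $(k,\zeta)$ is the image of $4^{ak}g(4^{-k}\zeta_1x_1,\dots,4^{-k}\zeta_dx_d)\in V$ under a linear map that does not depend on the row. Thus $\operatorname{rank}\mathsf H\le2N+1$.

First replace $g$ by $e^{\mathrm i\mathbf 1\cdot x}$. The blocks with $k=l$ become identity matrices. For $k\ne l$ we have $|4^{l-k}\zeta-\xi|\ge R/2$ and $4^{a(k-l)}\le R^a$. Since $\phi$ is smooth, those entries are smaller than any negative power of $R$.

On the support of $\phi$, the error in (13), multiplied by $4^{a(k-l)}$, is at most $C\epsilon R^a$. For a fixed row and fixed $l$, Bessel's inequality bounds the sum over $\xi$ of its squared contributions by $C\epsilon^2R^{2a}$. Hence every row of $\mathsf H-\mathrm{Id}$ has squared Euclidean norm at most

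$$
CK\epsilon^2R^{2a}+o(1)\qquad(R\to\infty).
$$

Suppose that $K\,\#I\ge2(2N+1)$. Then the kernel of $\mathsf H$ has dimension at least $K\,\#I/2$. The squared Frobenius norm of $\mathsf H-\mathrm{Id}$ is at least this dimension. Comparing the two bounds gives

$$
\epsilon\ge cR^{-a}K^{-1/2}. \tag{14}
$$

The choice $K=1$, $R\asymp N^{1/d}$ gives $\epsilon\ge cN^{-a/d}$. The choice $K=\lfloor\log_4R\rfloor$, $R\asymp(N/\log N)^{1/d}$ gives $\epsilon\ge cN^{-a/d}(\log N)^{a/d-1/2}$.

This proves Theorem 2(ii). Since $e^{\mathrm i\mathbf 1\cdot x}\in\mathcal F_s$, it also proves Theorem 2(i) for $d/2<a<s$.

### 4.2 The law for $a\le d/2$ and $a<s$

Now let $\epsilon$ be the worst-case error of $\Lambda$ in $\operatorname{dist}_s$. In the coordinates $y=\log x$, the space $V$ is invariant under translations and under convolution with compactly supported smooth functions.

Let $R$ be large, $I=2\pi\mathbb Z^d\cap[-R,R]^d$ and $K=\lfloor(\log R)/6\rfloor$. Fix a smooth $\Psi$ supported in $[-3,3]^d$ and equal to 1 on $[-2,2]^d$. For $\zeta\in I$, the function

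$$
x\mapsto\Psi(\log(x/R))\,e^{\mathrm i\zeta\cdot\log(x/R)},
$$

extended by zero, belongs to $C\mathcal F_s$ uniformly in $R$ and $\zeta$. Lemma 3 and a translation give $g_\zeta\in V$ such that

$$
|g_\zeta(y)-\Psi(y)e^{\mathrm i\zeta\cdot y}|\le C\epsilon R^ae^{6al}\qquad\text{for }y\in6l\mathbf 1+[-2,2]^d,\ l\in\mathbb Z,\ |l|<K. \tag{15}
$$

Put $\psi_\xi(y)=\psi(y)e^{\mathrm i\xi\cdot y}$, with $\psi$ as in Section 3.3. For $\xi\in2\pi\mathbb Z^d$, the integral of $\psi_\xi$ is 1 if $\xi=0$ and 0 otherwise. The function $\psi_\zeta*\psi_\xi$ is supported in $[-2,2]^d$, and integration by parts gives

$$
\|\psi_\zeta*\psi_\xi\|_{L^1}\le C(1+|\zeta-\xi|)^{-d-1}. \tag{16}
$$

Define a linear map on $V$ by

$$
Tg(\xi,l)=e^{-6al}(g*\psi_\xi)(6l\mathbf 1),\qquad \xi\in I,\quad0\le l<K .
$$

For each function $J:I\to\{0,\dots,K-1\}$ put

$$
g_J(y)=\sum_{\zeta\in I}e^{6aJ(\zeta)}(g_\zeta*\psi_\zeta)\big(y-6J(\zeta)\mathbf 1\big).
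$$

This function belongs to $V$, and

$$
Tg_J(\xi,l)=\sum_{\zeta\in I}e^{-6a(l-J(\zeta))}\,(g_\zeta*\psi_\zeta*\psi_\xi)\big(6(l-J(\zeta))\mathbf 1\big).
$$

Replace $g_\zeta$ by $\Psi e^{\mathrm i\zeta\cdot y}$. A summand then equals 1 if $l=J(\zeta)$ and $\zeta=\xi$, and it vanishes otherwise. By (15) and (16), the replacement changes the whole sum by at most $C\epsilon R^a$. Thus $Tg_J$ is uniformly within $C\epsilon R^a$ of the indicator of the graph of $J$.

Suppose that $C\epsilon R^a\le1/4$. Then $T(V)$ contains $K^{\#I}$ vectors of maximum norm at most $5/4$, with mutual distances at least $1/2$. Comparing volumes in a space of real dimension at most $4N+2$ gives

$$
K^{\#I}\le6^{4N+2},\qquad\text{and hence}\qquad R^d\log\log R\le CN .
$$

The last inequality fails for $R=C'(N/\log\log N)^{1/d}$ with $C'$ large. For this $R$ we conclude that $\epsilon\ge cR^{-a}$, which is the required bound.

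### 4.3 The law for $a\ge s$

Let $1/h$ be an integer. Divide each cube $4^k[1,2]^d$, $0\le k<K$, into $h^{-d}$ cubes of side $4^kh\le1$. If $Kh^{-d}>2N+1$, some nonzero complex measure $\omega$ on their centres annihilates $V$.

Place a smooth bump of height $c(4^kh)^s$ in each small cube, with phase conjugate to that of $\omega$ at the centre. The sum of the bumps belongs to $\mathcal F_s$. If $\omega_k$ denotes the part of $\omega$ in the $k$th large cube, Lemma 3 gives

$$
c\sum_k(4^kh)^s\|\omega_k\|_{\rm TV}\le C\epsilon\sum_k4^{ka}\|\omega_k\|_{\rm TV}.
$$

Hence $\epsilon\ge ch^s$ if $K=1$ or $a=s$. For $a>s$ take $K=1$ and $h\asymp N^{-1/d}$. For $a=s$ take $K=\lfloor\log_4(1/h)\rfloor$ and $h\asymp(\log N/N)^{1/d}$. This completes the proof of Theorem 2. ∎

## 5. Applications

### 5.1 Equispaced orders

The discretization in [1] uses designs of the form

$$
\Lambda=\prod_{j=1}^d\{\rho_j+\mathrm ik\Delta_j:\ k\in\mathbb Z,\ |k|\le m_j\},\qquad N=\prod_j(2m_j+1). \tag{17}
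$$

No tuning of these parameters, and no change of the coefficients, makes such a design optimal.

**Theorem 3.** *Suppose that no coordinate of $u$ is zero. For every design (17) with $N\ge16$, the worst-case error for $\varphi(u)$ over $\mathcal P_a$ is at least $cN^{-a/d}(\log N)^a$.*

For every $a$ and $d$, the ratio of this bound to the error in (4), with $s>a$ and $\tau$ small, tends to infinity.

*Proof.* Put $m=\lceil N^{1/d}\rceil$. Some $m_j$ is at most $m$. Set the other coordinates equal to 1 in (13), and absorb constants into $g$ and $\epsilon$. We obtain

$$
g(x)=g_0+x^\rho T(\log x),\qquad |g(x)-e^{\mathrm ix}|\le\epsilon\max(1,x)^a\quad(x>0),
$$

where $T$ is a trigonometric polynomial of degree at most $m$ and period $P=2\pi/\Delta_j$.

We may assume that $\epsilon$ is small. Then $T\ne0$, and the bounds at zero and infinity force $0\le\rho\le a$. If $\rho=0$, include $g_0$ in $T$. Otherwise $g_0=g(0+)$. In both cases $|g_0|\le2$.

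*The period is long.* Let $n\ge1$ be the least integer with $t=e^{nP}\ge2$. By periodicity,

$$
|g(2\pi/t)-g(4\pi/t)|=t^{-\rho}|g(2\pi)-g(4\pi)|\le C\epsilon .
$$

Comparison with $e^{\mathrm ix}$ gives $2\sin(\pi/t)\le C\epsilon$, so $t\ge c/\epsilon$. If $n\ge2$, then $t<4$, which is impossible for small $\epsilon$. Thus $P\ge\frac12\log(1/\epsilon)$.

*The degree is large.* Put $R=(8\epsilon)^{-1/a}$ and fix $x_0\in[R/2,R]$. The trigonometric polynomial

$$
U(y)=e^{-\rho y}\big(g(x_0e^y)-g_0\big)
$$

satisfies $|U(y)|\le Ce^{a|y|}$. Let $\ell=\min(P/2,\sqrt m)$ and

$$
Z(y)=\Big(1-\frac{\sin^2(\pi y/P)}{\sin^2(\pi\ell/P)}\Big)^m .
$$

For $|y|\le\ell$, concavity of the sine gives $0\le Z(y)\le e^{-my^2/\ell^2}\le e^{-y^2}$. So $UZ$ has degree at most $2m$ and is bounded by $C$ on $[-\ell,\ell]$.

Videnskii's inequality [19, Section 5.1] states that a real $2\pi$-periodic trigonometric polynomial of degree $n$, bounded by 1 on $[-\vartheta,\vartheta]$ with $0<\vartheta\le\pi$, has derivative at zero of modulus at most $n/\sin(\vartheta/2)$. Apply it to the real and imaginary parts of $UZ$, after rescaling. Since $Z(0)=1$ and $Z'(0)=0$, we get

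$$
|x_0g'(x_0)|=|\rho U(0)+U'(0)|\le Cm/\ell .
$$

On the other hand, $|g(R)-g(R-\pi)|\ge1$. Therefore

$$
R\le Cm/\ell\le C\max(m/\log R,\ \sqrt m).
$$

It follows that $R\le Cm/\log m$, and so $\epsilon\ge c(\log m/m)^a$. ∎

### 5.2 Densities with power-law tails

The same orders also control densities. Let $p_1,p_2$ be densities of $\Lambda_N$-equivalent laws in $\mathcal P_a$, where $\Lambda_N$ is constructed with $s>a$. Suppose that their derivatives up to an integer order $n\ge1$ have $L^1$ norms at most $B$. Then

$$
\|p_1-p_2\|_{L^1}\le C_{n,B}\;\varepsilon_N^{\,n/(a+n)} . \tag{18}
$$

To prove this, let $f=\operatorname{sign}(p_1-p_2)$ and $f_h=f*h^{-d}\Phi(\cdot/h)$, with $0<h\le1$. Moving the convolution onto the densities and using Taylor's formula gives

$$
\Big|\int(f-f_h)(p_1-p_2)\Big|\le C_{n,B}\,h^n .
$$

The function $x\mapsto f_h(hx)$ belongs to $C\mathcal F_s$. Apply (3) to it and undo the dilation, which only multiplies each $\Pi_{\gamma,\sigma}$ by a constant. Since $w(x/h)\le h^{-a}w(x)$, we obtain $|\int f_h(p_1-p_2)|\le C\varepsilon_Nh^{-a}$. Taking $h=\min(1,\varepsilon_N^{1/(a+n)})$ proves (18).

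### 5.3 Statistics from raw data

Let $\widehat\varphi(u)$ be the sum in (4), with the moments replaced by their averages over $n$ independent observations. Inequality (4) holds for the empirical law. The empirical CF has mean absolute error at most $n^{-1/2}$. Hence

$$
\big\langle|\widehat\varphi(u)-\varphi(u)|\big\rangle\le n^{-1/2}+C\max(1,|u|)^s\,\varepsilon_N\,\langle w(X)\rangle .
$$

The sampling term does not grow with $N$, and the individual moments need not have finite variance. Up to logarithmic factors, $N=n^{d/(2a)}$ orders retain the accuracy $n^{-1/2}$. The bound applies to every $\alpha$-stable vector with $\alpha>a$, including the bivariate Cauchy example of [1] for every $a<1$.

## 6. Conclusions

A finite sum of complex moments represents the CF, with a proved error bound, whenever some absolute moment of positive order is finite. The best worst-case convergence is algebraic, although a particular smooth law may be recovered faster. We have found its exact order for the CF when $a>d/2$, and for the law in $\operatorname{dist}_s$ in all cases except $a=d/2<s$. Equispaced grids do not attain the optimal order for the CF.

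Two gaps remain. At $a=d/2<s$, the upper and lower bounds differ by an arbitrarily small power of $\log N$. For the CF at a fixed point with $a<d/2$, they differ by $(\log\log N)^{a/d}$. We also make no claim of optimality for the density bound (18).
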